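\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\age}{\Delta}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\col}[1]{\langle #1\rangle}

\begin{document}
\title{The Age of Information: Multiple Sources in Multihop FCFS Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ Poisson sources whose status updates cross $K$ exponential first-come first-served queues in series. To our knowledge, the exact average age was previously known only for one queue, or for one source and two queues. For all $N$, all $K$ and all stable rates, we find the age distribution of each source as a series of Toeplitz determinants, and its Laplace transform as a contour integral of a rational function. The average age follows, and for one source it is an explicit rational function of the rates. We then allow other traffic to join and leave along the way, with nested or memoryless routing. The age distribution is shown to lie between two instances of the exact solution, and both bounds are attained. These results determine how a multihop path should be shared.
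\end{abstract}

\section{Introduction}

A status update seldom reaches its recipient in one hop. A sensor reading is relayed toward a gateway, and a position report from a ship may cross several satellites. At each relay the update waits behind the traffic of other sources, usually in a first-come first-served (FCFS) buffer that the application cannot control.

If the newest update held by a monitor at time $t$ was generated at time $u(t)$, its \emph{age} is $\age(t)=t-u(t)$. The \emph{age of information (AoI)} is the average of this process. For exponential FCFS queues in series, the delay of a packet is simply a sum of independent exponential variables. Age is harder because it involves two consecutive updates of a source. The time between them changes at every hop, and any number of other packets may separate them. This paper solves the resulting problem for a shared path of any length.

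\subsection{Prior Work and Related Methods}

The single-source M/M/1 queue was analyzed in \cite{KYG}. Our starting point is the theorem of Yates and Kaul on $N$ sources at one FCFS server \cite[Theorem~1]{YK}. The formula printed there contains an error, corrected in \cite{MLC,KY}. Inoue and Takine \cite{IT} then found the age distribution under general service times, and further extensions appear in \cite{IM}. These results concern one server.

For servers in series, the preemptive single-source case is solved in \cite{Yline}. For FCFS queues with infinite buffers, one source and two nodes, the average age is known \cite{KK,ACP,MADU}, as is the peak age distribution \cite{CVSP1}. For longer lines, Miguelez et al.\ \cite{MADU} give bounds and describe the model as unsolved. Chiariotti et al.\ \cite{CVSP2} give bounds and approximations under memoryless cross traffic. An additive formula for any number of nodes was proposed in \cite{Kou}, but Section~\ref{sec:perf} shows that it is not exact.

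Several of our tools come from the study of exclusion processes. Lemma~\ref{lem:det} is a version of the determinant formulas of Sch\"utz and R\'akos \cite{Sch,RS}; related formulas for series Jackson networks appear in \cite{DW}. Stationary initial conditions, which we treat by a telescoping sum, were handled by other means in \cite{BR,FS,IS}. We use Burke's theorem \cite{Burke} in the local form of \cite{BCS}, and the variable $M$ below is an analogue of the second-class particle of that literature. We prove each of these facts in the form needed here.

\subsection{Paper Overview}

A \emph{line} consists of FCFS nodes $1,\dots,K$ with infinite buffers. All service times are independent, and those at node $k$ are exponential with rate $\mu_k$. Source $i$ generates updates as an independent Poisson process of rate $\lambda_i$. Its \emph{route} is an interval of nodes, followed by its monitor. With $\Lambda_k$ the total arrival rate at node $k$, we assume that the \emph{slack} $d_k=\mu_k-\Lambda_k$ is positive. The mean delay through the line is
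\[
\Tbar=\sum_{k=1}^K\frac1{d_k}.
\]
The line is in steady state. We write $F_i(t)=\Prob[\age_i(0)\le t]$ and $\age_i=\E[\age_i(0)]$. By ergodicity, these are also time averages.

In a \emph{shared line}, every source uses all $K$ nodes. For such a line, let
\[
\lambda=\sum_i\lambda_i,\quad p_i=\frac{\lambda_i}{\lambda},\quad \rho_k=\frac{\lambda}{\mu_k},\quad
\sigma=\lambda+\sum_k\mu_k,\quad \Pi=\lambda\prod_k\mu_k .
\]
Let $Q_k(z)=(z-\lambda)^2\prod_{l=1}^k(z-\mu_l)$, and define
\begin{align}
\varphi_m(t)&=\text{the sum of the residues of }e^{tz}z^{K+1-m}/Q_K(z),\nonumber\\
\Theta_n(t)&=\Pi^ne^{-\sigma t}\det\big[\varphi_{n+k-j}(t)\big]_{j,k=0}^K\ \prod_{k=1}^K(1-\rho_k).\label{eq:Theta}
\end{align}

\begin{theorem}\label{thm:dist}
Consider $N$ sources in a shared line of $K$ nodes.
\begin{itemize}
\item[(a)] The age of source $i$ has distribution function
\[
F_i(t)=\sum_{n=1}^\infty p_i(1-p_i)^{n-1}\big[\Theta_n(t)-\Theta_{n+1}(t)\big].
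\]
\item[(b)] This function is symmetric in the service rates. Order them so that $\mu_1\le\dots\le\mu_K$, and put $\mu_0=\lambda$. For $s>0$,
\[
\E\big[e^{-s\age_i(0)}\big]=\lambda_is\prod_{k=1}^Kd_k
\oint\!\cdots\!\oint
\frac{\zeta-\Pi}{\zeta-(1-p_i)\Pi}\,
\frac{\prod_{j<k}(z_k-z_j)}{\sigma+s-\sum_kz_k}\prod_{k=0}^K\frac{dz_k}{Q_k(z_k)},
\]
where $\zeta=z_0\cdots z_K$ and $|z_k|=\mu_k+\epsilon$ with $0<\epsilon<s/(K+1)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:mean}
The average ages in a shared line are as follows.
\begin{itemize}
\item[(a)] A single source has average age $\Tbar+r/\lambda$, where
\begin{equation}\label{eq:r}
r=\frac8\pi\int_0^1\sqrt{x(1-x)}\,\prod_{k=1}^K\frac{4(1-\rho_k)x}{4(1-\rho_k)x+\rho_k^2}\,dx .
\end{equation}
For distinct service rates,
\begin{equation}\label{eq:rsum}
r=1-\sum_{k=1}^K\rho_k^2\prod_{j\ne k}\frac{\mu_j(\mu_j-\lambda)}{(\mu_j-\mu_k)(\mu_j+\mu_k-\lambda)}.
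\end{equation}
\item[(b)] There is a random variable $M\in\{0,1,\dots\}$ such that, for $n\ge1$,
\begin{equation}\label{eq:M}
\Prob[M<n]=1-n-\lambda\Tbar+\lambda\int_0^\infty\big[1-\Theta_n(t)+\Theta_{n+1}(t)\big]dt .
\end{equation}
It satisfies $\Prob[M=0]=r$. For every division of $\lambda$ among $N$ sources,
\begin{equation}\label{eq:mean}
\age_i=\Tbar+\frac1{\lambda_i}-\frac1\lambda+\frac1\lambda\E\big[(1-p_i)^M\big].
\end{equation}
\end{itemize}
\end{theorem}

The integrand in \eqref{eq:M} is a finite linear combination of terms $t^je^{-bt}$, so the integral is elementary. Dropping the terms $M\ge n$ from \eqref{eq:mean} causes an error of at most $(1-p_i)^n/\lambda$.

We next allow other sources to use only part of the line. The routing is \emph{nested} if any two routes are disjoint or one contains the other. Examples are sources that enter at different nodes and report to a common gateway, and cross traffic that stays for one hop. The routing is \emph{memoryless}, as in the lossless case of \cite{CVSP2}, if each packet not from source $i$ continues past node $k$ with a probability that does not depend on where it entered.

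Let $F(t;\lambda)$ denote the distribution in Theorem~\ref{thm:dist} for a source of rate $\lambda_i$ in the shared line with total rate $\lambda$ and service rates $\lambda+d_1,\dots,\lambda+d_K$.

\begin{theorem}\label{thm:cross}
Suppose that source $i$ uses all $K$ nodes and that the routing is nested or memoryless. Let $\lambda_+=\max_k\Lambda_k$. In the nested case let $\lambda_-$ be the total rate of the sources that use all $K$ nodes, and in the memoryless case let $\lambda_-=\lambda_i$. Then
\[
F(t;\lambda_+)\le F_i(t)\le F(t;\lambda_-),\qquad t\ge0 .
\]
\end{theorem}

Each bound is attained by the shared line that defines it. Thus, for given per-hop mean delays and a given maximum traffic rate, the age is stochastically smallest when the source is alone. It is largest when the maximum amount of other traffic accompanies the source over the whole path.

Section~\ref{sec:avg} derives a general age formula for arbitrary routes and uses it to prove Theorem~\ref{thm:mean}(a). Section~\ref{sec:det} proves Theorems~\ref{thm:dist} and~\ref{thm:mean}(b), and Section~\ref{sec:cross} proves Theorem~\ref{thm:cross}. Section~\ref{sec:perf} considers resource sharing, and Section~\ref{sec:concl} states what remains open.

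\subsection{Notation}
We write $\Exp(b)$ for the exponential law of rate $b$, $x^\pm=\max(\pm x,0)$, and $0^0=1$. Each integral $\oint$ includes the factor $1/(2\pi\sqrt{-1})$. It runs counterclockwise over a circle that, unless specified, encloses all poles. ``Increasing'' is meant in the weak sense.

\section{Time-Average Age Analysis}\label{sec:avg}

Fix source $i$ and allow arbitrary routes. Nodes after its route do not affect it. By Burke's theorem, nodes before its route deliver independent Poisson streams. We may therefore assume that source $i$ uses all $K$ nodes.

Let update $0$ be a typical update of source $i$, and let update $1$ be the next one. A \emph{position} is the entrance or exit of a node. The \emph{frame} at a position is the list of times $t_0<\dots<t_n$ at which update $0$, the intervening packets, and update $1$ pass that position. Each point is labeled by its source. Distributional statements about frames are understood up to a common translation of time.

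A frame is \emph{standard} if $t_n-t_0$ is $\Exp(\lambda_i)$ and, given this length, each other source at that position contributes an independent Poisson process of its own rate. Equivalently, labels are drawn independently, in proportion to the rates, until label $i$ appears. Given the labels, the gaps are then independent $\Exp(\Lambda_k)$ variables, where $k$ is the node concerned.

Two operations act on frames. The \emph{node operation} at node $k$ maps $(A_j)$ to $(D_j)$ by
\begin{equation}\label{eq:node}
D_0=A_0+\tau_0,\qquad D_j=\max(D_{j-1},A_j)+S_j,
\end{equation}
with independent $\tau_0\sim\Exp(d_k)$ and $S_j\sim\Exp(\mu_k)$. It can also be realized by a Poisson \emph{clock} of rate $\mu_k$ that starts at $D_0$ and releases the oldest waiting point, if any, at each tick. The \emph{link operation} between two nodes deletes the points of the sources that leave. It also inserts, between $t_0$ and $t_n$, independent Poisson points for the sources that join.

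\begin{lemma}\label{lem:frames}
\mbox{}
\begin{itemize}
\item[(a)] The first frame is standard. The others are produced from it by successive node and link operations with independent randomness.
\item[(b)] Every frame is standard. At node $k$, the time $D_n-A_n$ is $\Exp(d_k)$ and is independent of the labels and gaps of the exit frame.
\item[(c)] Given any frame, the earlier frames are independent of the later ones. After the reflection $t\mapsto-t$, the earlier frames are produced from the given one by the same operations, with the nodes and routes traversed backwards.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:frames}. Let $Y$ and $Z$ be the lengths of the first and last frames, and let $T$ be the system time of update $0$. Then $L=T+Z$ is the time from the generation of update $0$ to the delivery of update $1$. Between the two deliveries, the age rises from $T$ to $L$. Deliveries occur at rate $\lambda_i$, which gives the relation of \cite{IMTT}:
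\begin{equation}\label{eq:tail}
1-F_i(t)=\lambda_i\E\big[(L-t)^+-(T-t)^+\big].
\end{equation}

\begin{theorem}\label{thm:cov}
For arbitrary routes of the other sources,
\[
\age_i=\Tbar+\lambda_i\Cov(Y,Z)\qquad\text{and}\qquad \Tbar\le\age_i\le\Tbar+1/\lambda_i .
\]
\end{theorem}
\begin{IEEEproof}
The system time $T'=L-Y$ of update $1$ has the law of $T$. Integrating \eqref{eq:tail} therefore gives $\age_i=\lambda_i\E[YT'+Y^2/2]$, as in \cite{YK}. By Lemma~\ref{lem:frames}, $T$ is independent of $Y$ with mean $\Tbar$, and both $Y$ and $Z$ are $\Exp(\lambda_i)$. Substituting $T'=T+Z-Y$ gives the identity. The Cauchy--Schwarz inequality gives the upper bound.

For the lower bound, fix the path of update $0$, all clocks and all other arrivals, and increase $Y$. At the first position, the new frame agrees with the old one strictly before the old last point, and it ends no earlier. Both operations preserve this property. Hence $Z$ is an increasing function of $Y$ and of variables independent of $Y$ held fixed, so $\Cov(Y,Z)\ge0$.
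\end{IEEEproof}

\subsection{One Source: Proof of Theorem~\ref{thm:mean}(a)}

By Theorem~\ref{thm:cov}, we must evaluate $r=\lambda^2\Cov(Y,Z)$. Every frame has two points. By \eqref{eq:node}, node $k$ acts on its length through the operator
\[
P_kh(y)=\E\,h\big((y-\tau_0)^++S_1\big).
\]
Let $h$ be continuous with at most linear growth, and put $v(y)=\E\,h(y+S_1)$ and $u=P_kh$. Differentiation gives $v-v'/\mu_k=h$ and $u+u'/d_k=v$, and also $u(0)=v(0)$. With $\kappa_k=\mu_kd_k$, it follows that
\begin{equation}\label{eq:ode}
\kappa_ku+\lambda u'-u''=\kappa_kh,\qquad u'(0)=0 .
\end{equation}
The homogeneous solutions are $e^{\mu_ky}$ and $e^{-d_ky}$, so \eqref{eq:ode} has only one solution with at most linear growth. For distinct rates, substitution in \eqref{eq:ode} now verifies the resolvent identity
\[
P_jP_k=\frac{\kappa_jP_k-\kappa_kP_j}{\kappa_j-\kappa_k}.
\]
The scalars $g_k(b)=\kappa_k/(\kappa_k+b)$ obey the same identity. Repeated use of it yields
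\begin{equation}\label{eq:pf}
P_1\cdots P_K=\sum_k\alpha_kP_k,\qquad \prod_kg_k(b)=\sum_k\alpha_kg_k(b),
\end{equation}
with the same coefficients in both sums. By partial fractions, $\alpha_k=\prod_{j\ne k}\kappa_j/(\kappa_j-\kappa_k)$, and $b=0$ gives $\sum_k\alpha_k=1$.

For $h(y)=y$ we have $P_kh(y)=y-(1-e^{-d_ky})/d_k+1/\mu_k$. Thus $\lambda^2\Cov(Y,P_kh(Y))=1-\rho_k^2$. Since $\E[Z\mid Y]=P_1\cdots P_Kh(Y)$, we obtain $r=\sum_k\alpha_k(1-\rho_k^2)$, which is \eqref{eq:rsum}.

Next, apply the standard integral
\[
\frac8\pi\int_0^1\frac{\sqrt{x(1-x)}}{x+c}\,dx=4\big(\sqrt{1+c}-\sqrt c\big)^2
\]
at $c=\lambda^2/(4\kappa_k)=\rho_k^2/(4-4\rho_k)$, where its value is $4(1-\rho_k)$. This gives
\begin{equation}\label{eq:semi}
\frac8\pi\int_0^1\sqrt{x(1-x)}\,g_k\Big(\frac{\lambda^2}{4x}\Big)dx=1-\rho_k^2 .
\end{equation}
Equations \eqref{eq:pf} and \eqref{eq:semi} prove \eqref{eq:r} for distinct rates. Both sides of \eqref{eq:r} are continuous in the rates by dominated convergence, so it holds in general.

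\section{Determinants for AoI Analysis}\label{sec:det}

In this section the line is shared and $\mu_0=\lambda$. Number the packets of all sources in order of arrival, with packet $1$ the first to arrive after time $0$. Let $X_0(t)$ be the index of the last packet to have arrived by time $t$, and $X_k(t)$ the index of the last to have left node $k$. Then $X_0\ge\dots\ge X_K$. The vector $X(t)$ is a Markov chain in which $X_k$ increases by one at rate $\mu_k$, unless $k\ge1$ and $X_k=X_{k-1}$. We have $X_0(0)=0$. By the product form of the stationary law, the queue lengths $X_{k-1}(0)-X_k(0)$ are independent and equal $q\ge0$ with probability $(1-\rho_k)\rho_k^q$.

Let $G$ be the index of the first source $i$ packet after time $0$. It is independent of $X$, and $\Prob[G=n]=p_i(1-p_i)^{n-1}$. The age at time $t$ is at most $t$ exactly when this packet has been delivered. By stationarity,
\begin{equation}\label{eq:count}
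F_i(t)=\Prob[X_K(t)\ge G].
\end{equation}

\subsection{A Fixed Initial State}

Let $\col{f}$ be the column vector with entries $\oint e^{tz}z^jf(z)\,dz/Q_K(z)$ for $j=0,\dots,K$. Put $q_k(z)=(z-\lambda)\prod_{l>k}(z-\mu_l)$, so that $q_k/Q_K=1/\prod_{l=0}^k(z-\mu_l)$.

\begin{lemma}\label{lem:det}
If the chain starts from integers $x_0\ge\dots\ge x_K$, then
\begin{equation}\label{eq:det}
\Prob_x[X_K(t)\ge0]=e^{-\sigma t}\det\big[\mu_0^{-x_0}\col{z^{x_0}q_0},\dots,\mu_K^{-x_K}\col{z^{x_K}q_K}\big].
\end{equation}
\end{lemma}
The proof is in Appendix~\ref{app:det}.

\subsection{The Stationary Initial State}

\begin{lemma}\label{lem:stat}
In steady state, $\Prob[X_K(t)\ge n]=\Theta_n(t)-\Theta_{n+1}(t)$.
\end{lemma}
\begin{IEEEproof}
We average \eqref{eq:det} over $x_k=X_k(0)-n$, writing the determinant as the exterior product of its columns. Define
\[
w_m(y)=\col{z^{y+m}}\wedge\dots\wedge\col{z^{y+1}},\qquad
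\Pi_k=\prod_{l=k}^K\mu_l,\qquad c_k=\prod_{l=k}^K(1-\rho_l),
\]
with empty products equal to $1$. Put $m=K-k+1$. The polynomial $q_k$ is monic of degree $m$, with constant term $(-1)^m\lambda\Pi_{k+1}$. Its other terms give columns already present in $w_{m-1}(y)$. Hence, for $0\le k\le K$,
\begin{equation}\label{eq:wedge}
\col{z^yq_k}\wedge w_{m-1}(y)=w_m(y)-\lambda\Pi_{k+1}w_m(y-1).
\end{equation}
We claim that for $1\le k\le K+1$,
\begin{equation}\label{eq:claim}
\E\Big[\bigwedge_{l=k}^K\mu_l^{-x_l}\col{z^{x_l}q_l}\,\Big|\,x_{k-1}=x\Big]=c_k\Pi_k^{-x}w_m(x).
\end{equation}
This is trivial for $k=K+1$. Assume it for $k+1$ and condition on $x_k=y$. By \eqref{eq:wedge} and $\rho_k\mu_k=\lambda$, the left side of \eqref{eq:claim} is
\[
c_k\rho_k^x\sum_{y\le x}\Big[(\lambda\Pi_{k+1})^{-y}w_m(y)-(\lambda\Pi_{k+1})^{-(y-1)}w_m(y-1)\Big].
\]
Integration over a circle of radius $R$ shows that $\col{z^y}=O(R^y)$ as $y\to-\infty$, for every large $R$. Thus the sum converges and telescopes, leaving $c_k\rho_k^x(\lambda\Pi_{k+1})^{-x}w_m(x)$. This proves \eqref{eq:claim}.

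Finally, use \eqref{eq:claim} with $k=1$, and \eqref{eq:wedge} with $k=0$ and $y=x_0=-n$. Since $\lambda\Pi_1=\Pi$,
\[
\Prob[X_K(t)\ge n]=c_1e^{-\sigma t}\big[\Pi^nw_{K+1}(-n)-\Pi^{n+1}w_{K+1}(-n-1)\big].
\]
Entry $(j,k)$ of the determinant $w_{K+1}(-n)$ is $\varphi_{n+k-j}(t)$, so the lemma follows from \eqref{eq:Theta}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:dist}}

Part (a) follows from \eqref{eq:count} and Lemma~\ref{lem:stat}. The symmetry in the service rates is visible in \eqref{eq:Theta}; it reflects the interchangeability of exponential servers \cite{Weber}.

For part (b), column $k$ of the determinant in \eqref{eq:Theta} is $\col{z^{1-n}z^{K-k}}$. By adding multiples of later columns, we may replace $z^{K-k}$ with $\prod_{l>k}(z-\mu_l)$. Entry $(j,k)$ becomes $\oint e^{tz}z^{j+1-n}dz/Q_k(z)$, whose poles lie inside $|z|=\mu_k+\epsilon$. Multilinearity and the Vandermonde formula give
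\[
\Theta_n(t)=c_1\Pi^n\oint\!\cdots\!\oint e^{-t(\sigma-\sum_kz_k)}\zeta^{1-n}\prod_{j<k}(z_k-z_j)\prod_{k=0}^K\frac{dz_k}{Q_k(z_k)}.
\]
On these circles $|\zeta|>\Pi$, so
\[
\sum_{n\ge1}p_i(1-p_i)^{n-1}\big(\Pi^n\zeta^{1-n}-\Pi^{n+1}\zeta^{-n}\big)=p_i\Pi\,\frac{\zeta-\Pi}{\zeta-(1-p_i)\Pi}
\]
uniformly. Also $\sum_k|z_k|<\sigma+s$, so we may evaluate $s\int_0^\infty e^{-st}F_i(t)\,dt$ under the contour integrals. Since $p_i\Pi c_1=\lambda_i\prod_kd_k$, this proves (b).

\subsection{Proof of Theorem~\ref{thm:mean}(b)}

Let $e_n$ be the mean delivery time of packet $n$. By Lemma~\ref{lem:stat}, it equals the integral in \eqref{eq:M}. By \eqref{eq:count}, $\age_i=\E[e_G]$.

Packet $0$ arrives at a time $-U$, where $U\sim\Exp(\lambda)$. Move the origin to this arrival. The interarrival times are then independent $\Exp(\lambda)$ variables, except that the independent amount $U$ is added to the one between packets $0$ and $1$. Let $D(n,k)$ be the time at which packet $n$ would leave node $k$ without this addition, where $k=0$ denotes arrival. Then $\E D(n,K)=n/\lambda+\Tbar$. Write the actual time as $D(n,k)+\delta(n,k)$. It follows that
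\begin{equation}\label{eq:en}
e_n=\Tbar+(n-1)/\lambda+\E\,\delta(n,K).
\end{equation}

We have $\delta(0,k)=0$, and $\delta(n,0)=U$ for $n\ge1$. By the recursion in \eqref{eq:node}, $\delta(n,k)$ lies between $\delta(n-1,k)$ and $\delta(n,k-1)$. In particular $0\le\delta\le U$. We claim that for $n,k\ge1$,
\[
\delta(n-1,k)\le\delta(n,k)\le\delta(n,k-1).
\]
It suffices to order the two outer terms. This is immediate if $n=1$ or $k=1$. Otherwise, induction on $n+k$ gives $\delta(n-1,k)\le\delta(n-1,k-1)\le\delta(n,k-1)$.

Almost surely, some packet $n\ge1$ finds the line empty in the system without $U$, and for this packet $\delta(n,K)=U$. Therefore $\lambda\E\,\delta(n,K)$ increases to $1$ and can be written as $\Prob[M<n]$. Now \eqref{eq:en} is \eqref{eq:M}. Averaging \eqref{eq:en} over $n=G$ gives \eqref{eq:mean}, because $\Prob[G>m]=(1-p_i)^m$. Taking $p_i=1$ and comparing with part (a) gives $\Prob[M=0]=r$.

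\section{Cross Traffic: Comparison Analysis}\label{sec:cross}

The law of $T$ depends only on the slacks. By \eqref{eq:tail}, lines with equal slacks can therefore be compared through $\E(L-t)^+$. We show that two local changes increase this quantity for every $t$, and then use them to connect a given line to the two shared lines.

\subsection{Monotonicity and Dependence}

For frames with the same first point, write $f\preceq f'$ if the remaining points of $f$ can be mapped injectively to those of $f'$, preserving order and labels, sending last point to last point, and moving no point earlier. A \emph{pass} carries a frame from a given position to the end of the line. It is \emph{monotone} if the final time of the last point is stochastically increasing in the initial frame. By Lemma~\ref{lem:frames}(c), each position also has a time-reversed \emph{upstream pass}.

Under memoryless routing we omit the labels and let each link delete interior points by independent coin tosses. The entry and exit nodes of a cross packet seen at a given node are then independent, so the reversed line is also memoryless. The reversal of a nested line is clearly nested.

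\begin{lemma}\label{lem:mono}
With $\tau_0$ and the clock fixed, a node operation preserves $\preceq$. In a nested or memoryless line, every downstream and upstream pass is monotone.
\end{lemma}
The proof is in Appendix~\ref{app:mono}.

\begin{lemma}\label{lem:dep}
Let $V$ and $V'$ be conditionally independent given $(\mathcal F,\xi,\xi')$. Suppose the conditional law of $V$ depends only on $(\mathcal F,\xi)$ and is stochastically increasing in $\xi$, and likewise for $V'$ and $\xi'$. Suppose that, given $\mathcal F$, either
\begin{itemize}
\item[(i)] $\xi=\xi'$ is a Poisson process, possibly marked and ordered by inclusion, or
\item[(ii)] $\xi$ and $\xi'$ are real, and $\xi'$ is stochastically increasing in $\xi$.
\end{itemize}
Then $\E(V+V'-t)^+$ is at least its value when $\xi$ and $\xi'$ are made independent given $\mathcal F$, with the same conditional marginals.
\end{lemma}
\begin{IEEEproof}
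We have $\E(V+V'-t)^+=\int_{\mathbb R}\Prob[V>u,\,V'>t-u]\,du$. Given $\mathcal F$, this probability has the form $\E[g(\xi)h(\xi')]$ with $g$ and $h$ bounded and increasing. It suffices to show $\E[g(\xi)h(\xi')]\ge\E g(\xi)\E h(\xi')$. In case (i), this is the Harris--FKG inequality for Poisson processes \cite[Theorem~20.4]{LP}. In case (ii), $g(\xi)$ and $\E[h(\xi')\mid\xi]$ are increasing functions of one real variable, so their covariance is nonnegative.
\end{IEEEproof}

\subsection{Splicing and Padding}

Suppose that a Poisson stream leaves at a link, and a stream of the same rate, with a single route, joins there. To \emph{splice} them is to remove the second stream and let the packets of the first continue along its route.

\begin{lemma}\label{lem:splice}
If the passes leading away from the two sides of the link are monotone, splicing does not decrease $\E(L-t)^+$.
\end{lemma}
\begin{IEEEproof}
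Let $\xi$ and $\xi'$ be the points of the two streams in the frames on either side of the link. Let $\mathcal F$ describe all other points of these frames. Split $L=V+V'$ at the time update $0$ crosses the link. By Lemma~\ref{lem:frames}(c), $V$ and $V'$ are generated by independent upstream and downstream passes. Given $\mathcal F$, the Poisson processes $\xi$ and $\xi'$ are independent before splicing and have the same points after it. Lemma~\ref{lem:dep}(i) applies.
\end{IEEEproof}

To \emph{pad} node $k$ by $\theta$ is to add a source of rate $\theta$ that uses only node $k$, and to raise $\mu_k$ by $\theta$. The slack is unchanged.

\begin{lemma}\label{lem:pad}
Suppose that, before padding, the upstream pass from the entrance of node $k$ and the downstream pass from its exit are monotone. Then padding does not decrease $\E(L-t)^+$.
\end{lemma}
\begin{IEEEproof}
Let $\ell$ be the original arrival rate at the node and $d$ its slack. Leave the added packets out of the frames, and condition on $n$ and on any labels. With or without padding, $D_0-A_0\sim\Exp(d)$, and $D_1,\dots,D_n$ are produced in successive steps. An \emph{ordinary} step is given by \eqref{eq:node}. In a \emph{padded} step, the faster server becomes available at $D_{j-1}$, serves the added packets that arrive in $(A_{j-1},A_j)$, and then serves packet $j$.

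We convert the steps from ordinary to padded in the order $n,n-1,\dots,1$. It suffices to consider the conversion of step $j$ when the earlier steps are ordinary and the later ones are padded. Let $\mathcal F$ describe the relative positions of $D_0,\dots,D_{j-1},A_j,\dots,A_n$, and put
\[
W=D_{j-1}-A_j,\quad \xi=\min(D_{j-1},A_j)-A_{j-1},\quad \xi'=D_j-\max(D_{j-1},A_j).
\]
By \eqref{eq:indep} in Appendix~\ref{app:frames}, $D_{j-1}-A_{j-1}$ and $A_j-A_{j-1}$ are independent $\Exp(d)$ and $\Exp(\ell)$ variables. They are independent of the gaps which, together with $W$, generate $\mathcal F$. Their difference is $W$ and their minimum is $\xi$. Thus $\xi\sim\Exp(\ell+d)$ is independent of $\mathcal F$.

In an ordinary step, $\xi'=S_j$ is $\Exp(\ell+d)$ and is independent of $(\mathcal F,\xi)$. For a padded step, apply Lemma~\ref{lem:frames}(b) to a source of rate $\ell$ with cross traffic of rate $\theta$. It shows that $D_j-A_j$ and $D_j-D_{j-1}$ are independent $\Exp(d)$ and $\Exp(\ell)$ variables. Their difference is $W$ and their minimum is $\xi'$. So $\xi'$ is again $\Exp(\ell+d)$ given $\mathcal F$. Now, however, it is stochastically increasing in $\xi$, because moving $A_{j-1}$ earlier only adds packets that must be served between $D_{j-1}$ and $D_j$.

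Split $L=V+V'$ at time $D_{j-1}$. Given $(\mathcal F,\xi)$, the times $A_{j-2},\dots,A_0$ are generated by the backward recursion \eqref{eq:back}, using variables independent of $(\mathcal F,\xi,\xi')$. The upstream pass then generates $V$. Increasing $\xi$ moves $A_0,\dots,A_{j-1}$ earlier, so $V$ increases stochastically. Given $(\mathcal F,\xi')$, the later steps and the downstream pass generate $V'$ with fresh randomness. Increasing $\xi'$ delays $D_j,\dots,D_n$, so $V'$ increases stochastically. Lemma~\ref{lem:dep}(ii) applies.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:cross}}

All lines below have slacks $d_1,\dots,d_K$.

Let $\mathcal U_k$ agree with the given line on nodes $1,\dots,k$. The packets that originally continue past node $k$ now continue to the end. They are joined at node $k+1$ by a stream that also continues to the end and brings the total rate to $\lambda_+$. Thus $\mathcal U_K$ is the given line, and $\mathcal U_0$ is the shared line with rate $\lambda_+$. To obtain $\mathcal U_{k-1}$ from $\mathcal U_k$, first pad node $k$ by $\lambda_+-\Lambda_k$. If $k<K$, the traffic leaving after node $k$ now has the same rate as the stream joining there, and we splice them.

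For the other bound, call \emph{through traffic} the sources counted in $\lambda_-$. Let $\mathcal L_k$ agree with the given line on nodes $1,\dots,k$ and carry only through traffic afterwards. Thus $\mathcal L_0$ is the shared line with rate $\lambda_-$, and $\mathcal L_K$ is the given line. To obtain $\mathcal L_k$ from $\mathcal L_{k-1}$, first pad node $k$ by $\Lambda_k-\lambda_-$. If $k>1$, take the other traffic that originally passes from node $k-1$ to node $k$, and splice it with a substream of the padding of equal rate.

If the given line is nested, so are all these lines, before and after padding. Lemma~\ref{lem:mono} then supplies the monotonicity needed at each step. If the given line is memoryless, so are all these lines except the padded version of $\mathcal U_k$. There the downstream pass is that of a shared line. The upstream pass first crosses node $k$, which preserves $\preceq$ with the padding points labeled. It then deletes those points and continues as a memoryless pass. So it is also monotone.

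By Lemmas~\ref{lem:splice} and~\ref{lem:pad}, $\E(L-t)^+$ increases along
\[
\mathcal L_0,\ \dots,\ \mathcal L_K=\mathcal U_K,\ \dots,\ \mathcal U_0 .
\]
Theorem~\ref{thm:cross} follows from \eqref{eq:tail}.

\section{Performance Evaluation}\label{sec:perf}

\subsection{Short Lines}
As a check, take $K=1$, $\mu_1=2$, $\lambda=1$ and $p_i=1/2$. At $s=1$, Theorem~\ref{thm:dist}(b) gives $1/4-1/(8\sqrt3)$, in agreement with \cite{IT}. For one source and $K=2$, \eqref{eq:rsum} recovers the known value
\[
\age=\Tbar+\frac{1-\rho_1^2-\rho_2^2}{\lambda}+\frac{\lambda^2}{\mu_1\mu_2(\mu_1+\mu_2-\lambda)}.
\]
For one source and three nodes with common rate $\mu$ and load $\rho$, the limit of \eqref{eq:rsum} gives
\[
\age=\frac1\mu\left[\frac3{1-\rho}+\frac{(1-\rho)^3(8+12\rho-6\rho^2)}{\rho(2-\rho)^3}\right].
\]
At $\mu=1$ and $\rho=1/2$ this is about $6.93$, whereas the formula of \cite{Kou} gives $6.5$. For one source, that formula amounts to replacing $r$ by $1-\sum_k\rho_k^2$. By \eqref{eq:r}, \eqref{eq:semi} and the inequality $\prod_kg_k>1-\sum_k(1-g_k)$, it is strictly too small for every $K\ge2$.

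\subsection{Multiple Source Resource Allocation}
At a fixed total rate $\lambda$, the law of $M$ is fixed. Thus \eqref{eq:mean} describes the whole contour of feasible ages as the shares $p_i$ vary. Each $\age_i$ is the same strictly convex function of $\lambda_i$, so equal rates uniquely minimize the sum of the ages in every shared line.

Suppose that the sources have equal rates and that all nodes have rate $\mu$. By \eqref{eq:mean},
\[
\frac K{\mu-\lambda}+\frac{N-1}\lambda\le\age_i\le\frac K{\mu-\lambda}+\frac N\lambda .
\]
Minimizing over $\lambda$ gives
\[
\frac{(\sqrt K+\sqrt{N-1})^2}{\mu}\le\min_\lambda\age_i\le\frac{(\sqrt K+\sqrt N)^2}{\mu}.
\]
The load $\rho=\sqrt N/(\sqrt N+\sqrt K)$ achieves an age within these bounds. For $K=1$ it is the large-$N$ rule of \cite{YK}.

If instead each source had a private line with service rates $\mu/N$, then \eqref{eq:count} would give $\age_i\ge1/\lambda_i+KN/\mu>(K+1)N/\mu$. Sharing therefore reduces the best age from order at least $KN/\mu$ to order $(K+N)/\mu$.

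\section{Conclusion}\label{sec:concl}

We have found the age distribution and the average age for any number of sources sharing any number of exponential FCFS queues. The same solution gives the best and worst age distributions under nested or memoryless cross traffic.

We have not obtained a closed form when sources join and leave along the path. For routing that is neither nested nor memoryless, we have proved only Theorem~\ref{thm:cov}, and it is open whether the bounds of Theorem~\ref{thm:cross} still hold. Our methods also require exponential service, so they do not extend the general-service result of \cite{IT} beyond one node.

\appendices
\section{Proof of Lemma~\ref{lem:frames}}\label{app:frames}

Consider a node with arrival rate $\ell$ and slack $d$. Let $\tau\sim\Exp(d)$, $I\sim\Exp(\ell)$ and $S\sim\Exp(\ell+d)$ be independent. Then $m=\min(\tau,I)$ is $\Exp(\ell+d)$ and is independent of $W=\tau-I$. Define $\tau'$ and $I'$ by
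\[
(\tau,I)=(W^++m,\,W^-+m),\qquad(\tau',I')=(W^++S,\,W^-+S).
\]
Exchanging $m$ and $S$ shows that $(\tau',I',m)$ has the law of $(\tau,I,S)$.

Apply \eqref{eq:node} to a standard frame and condition on its labels. Put $\tau_j=D_j-A_j$, $I_j=A_j-A_{j-1}$, $I'_j=D_j-D_{j-1}$ and $m_j=\min(\tau_{j-1},I_j)$. Step $j$ maps $(\tau_{j-1},I_j,S_j)$ to $(\tau_j,I'_j,m_j)$ exactly as above. By induction on $j$,
\begin{equation}\label{eq:indep}
I'_1,\dots,I'_j,\ I_{j+1},\dots,I_n,\ \tau_j,\ m_1,\dots,m_j\quad\text{are independent}.
\end{equation}
The gaps are $\Exp(\ell)$, $\tau_j$ is $\Exp(d)$, and each $m_h$ is $\Exp(\ell+d)$. The case $j=n$ gives the assertion of (b) for a node operation. Moreover,
\begin{equation}\label{eq:back}
A_n=D_n-\tau_n,\qquad A_{h-1}=\min(A_h,D_{h-1})-m_h ,
\end{equation}
which is \eqref{eq:node} in reversed time. A link operation also preserves standard frames. Given its output, the deleted points are independent Poisson processes, so its reversal is again a link operation. Thus (b) and (c) follow from (a).

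To prove (a), call the \emph{past} at a position the labeled process of packets that precede update $0$, with times measured from update $0$. We show by induction that the past is Poisson with independent labels and is independent of all frames so far. At the first position this holds, and the frame is standard, because the inputs are Poisson.

At a node, $\tau_0$ and the exit past are functions of the entrance past and of the service times of packets up to update $0$. They are therefore jointly independent of the frames so far. The variable $\tau_0$ is a stationary M/M/1 system time, so it is $\Exp(d)$. Applying \eqref{eq:indep} to any finite block of packets ending with update $0$ shows that the exit past is Poisson and independent of $\tau_0$. Its labels remain independent because service ignores them. The exit frame is given by \eqref{eq:node} with fresh service times, so the exit past is independent of all frames up to and including this one.

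At a link, the past is thinned and merged with independent Poisson streams. The parts of these streams before and after update $0$ are independent of each other and of everything upstream. This completes the induction and proves (a).

\section{Proof of Lemma~\ref{lem:det}}\label{app:det}

Let $u(t,x)$ be the right side of \eqref{eq:det}. It is the determinant with columns $C_k(x_k)$, where $C_k(y)=e^{-\mu_kt}\mu_k^{-y}\col{z^yq_k}$. We have
\[
\partial_tC_k(y)=e^{-\mu_kt}\mu_k^{-y}\col{z^y(z-\mu_k)q_k}=\mu_k\big[C_k(y+1)-C_k(y)\big].
\]
For $k\ge1$, $(z-\mu_k)q_k=q_{k-1}$. So if $x_k=x_{k-1}$, the differentiated column is proportional to column $k-1$ and contributes nothing. Hence $u$ satisfies the backward equation of the chain $X$.

At $t=0$, entry $(j,k)$ is
\[
\mu_k^{-x_k}\oint\frac{z^{j+x_k}\,dz}{\prod_{l=0}^k(z-\mu_l)}.
\]
If $x_K<0$, every integrand in the last column is $O(|z|^{-2})$ at infinity, so $u(0,x)=0$. If $x_K\ge0$, then all $x_k\ge0$. Row operations replace $z^j$ with $\prod_{l=0}^{j-1}(z-\mu_l)$. The entries with $j>k$ then vanish and the diagonal entries equal $1$, so $u(0,x)=1$.

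Finally, $u$ and $\partial_tu$ grow at most exponentially in $x$, uniformly for bounded $t$, and the number of jumps of $X$ is dominated by a Poisson process. Hence $u(t-s,X(s))$ is a martingale for $0\le s\le t$. It follows that $u(t,x)=\E_xu(0,X(t))=\Prob_x[X_K(t)\ge0]$.

\section{Proof of Lemma~\ref{lem:mono}}\label{app:mono}

By reversal, it suffices to treat downstream passes. Fix the variables $\tau_0$, the clocks and the joining Poisson processes. Let $R_f(t)$ count the points of $f$, other than the first, that are later than $t$. For unlabeled frames with the same first point, $f\preceq f'$ is equivalent to $R_f\le R_{f'}$, as one sees by matching points from the end.

Call a map on unlabeled frames \emph{regular} if it preserves the number of points, commutes with removal of the last point, and preserves $\preceq$. We use three facts.

First, a node is regular. If $C(s,t]$ counts its clock ticks, the queue length recursion shows that the exit frame $g$ satisfies
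\[
R_g(t)=\max\Big\{n-C(D_0,t],\ \sup_{D_0\le s\le t}\big(R_f(s)-C(s,t]\big)\Big\},\qquad t\ge D_0 .
\]
This is increasing in $R_f$, since $n=R_f(A_0)$. The other two properties follow from FCFS service.

Second, a regular map preserves the order of labeled frames when labels are carried along by rank. Indeed, if two points are matched, the frames truncated at these points are ordered. The images of the two points are therefore ordered as well. This proves the first assertion of the lemma.

Third, let $B$ be regular. Consider the map that inserts those points of a fixed locally finite set that fall within the frame, applies $B$, and deletes the images of the inserted points. This map preserves the number of points and commutes with truncation. Its last output point is increasing in the frame, because insertion preserves $R_f\le R_{f'}$. Removing the last $j$ points of two ordered frames leaves them ordered, so the same holds for every point counted from the end. Hence this map is regular too.

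Now suppose the routes are nested. A stretch of consecutive nodes, together with any set of streams whose routes lie inside it, acts as a regular map on the points that cross the whole stretch. This follows by induction on the numbers of nodes and streams. If some stream uses the whole stretch, apply the third fact. Otherwise, the stretch is a single node without streams, or by nesting it splits at a link that none of its streams crosses. Compositions of regular maps are regular.

Cut the pass at the ends of the routes that cover its initial position. By nesting, no route that joins later crosses a cut. The pass is therefore a sequence of regular maps, separated by deletions of all points with certain labels. Each of these operations preserves the labeled order, so the pass is monotone.

Under memoryless routing, nodes and insertions preserve $R_f\le R_{f'}$, as shown above. At each link, use the same coin for the $j$th last interior points of the two frames. Then deletion also preserves the order, and the pass is monotone.

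\end{document}
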